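\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Higher order Schwarzian derivatives\\ and the Grunsky form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cr}{\mathcal{C}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kozlovski and Sands that, near
critical values, inverse branches of a smooth multimodal map have positive
higher order Schwarzian derivatives. We replace these derivatives by a single
quadratic form which is additive under composition. Apart from the real bounds
and the absence of wandering intervals, only calculus and linear algebra are
needed.
\end{abstract}

\section{Introduction}

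An iterate of a smooth interval map has negative Schwarzian derivative if its
last step is taken close to a critical point. Kozlovski~\cite{KO} proved this
for unimodal maps, and van Strien and Vargas~\cite{SV} for multimodal maps.
The reason is that the Schwarzian derivative of an iterate is a sum along the
orbit. The last term is large and negative, while the positive terms are
bounded by the squared lengths of small disjoint intervals.

Kozlovski and Sands~\cite{KS} extended this result to Schwarzian derivatives
of higher order. Suppose that $Dh(x)\neq0$ and that some rational map
$\mathcal R$ of degree at most $k$ agrees with $h$ to order $2k$ at $x$. This
Pad\'e approximant is then unique, and one sets
$S_k(h)(x)=D^{2k+1}(\mathcal R^{-1}\circ h)(x)$. Thus $S_1$ is the classical
Schwarzian derivative. Writing $S_k(h)(x)>0$ includes the assertion that
$\mathcal R$ exists.

A critical point $c$ of a $C^{2d+1}$ map $f:I\to I$ is \emph{non flat} if
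$f=\psi\circ P\circ\phi$ near $c$. Here $|P(z)|=|z|^\alpha$ with $\alpha>1$,
and $\phi$, $\psi$ are $C^{2d+1}$ diffeomorphisms, $\phi$ taking a
neighbourhood of $c$ in $I$ onto an open interval around $\phi(c)=0$, and
$\psi$ being defined around $0$.

\begin{theorem}[Kozlovski--Sands] \label{tmain}
Let $d\ge1$, let $I$ be a non-trivial compact interval and let $f:I\to I$ be a
$C^{2d+1}$ map whose critical points are non flat. Every critical point $c$
outside the basins of the periodic attractors has a neighbourhood $X$ with the
following property. If $s\ge0$, $f^s(x)\in X$ and $Df^{s+1}(x)\ne0$, then the
local inverse $g$ of $f^{s+1}$ near $x$ satisfies
\[
S_k(g)(f^{s+1}(x))>0,\qquad k=1,\ldots,d.
\]
\end{theorem}

For $k>1$ the derivative $S_k$ is not additive under composition, and the
proof in~\cite{KS}, the only one we know of, goes a different way. It obtains
a composition inequality from the Pick algorithm and identifies the maps with
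non-negative Schwarzian derivatives with monotone matrix
functions~\cite{DO}. It then approximates long branches by maps of the Epstein
class~\cite{ST}, and absorbs the errors using the complex Koebe lemma and a
perturbation argument at the critical points.

In this paper we restore additivity, after which none of these tools is
needed. The Taylor coefficients of $\log|(h(u)-h(v))/(u-v)|$ define a
quadratic form $G_h$ in $d$ variables. It has the same chain rule as $S_1$,
changes sign under inversion, and is negative definite near a critical point.
When it is positive definite, $S_1(h),\ldots,S_d(h)$ are positive. The
summation argument of the first paragraph can therefore be carried out in every
order, and shows that $G_{f^{s+1}}$ is negative definite at $x$. The necessary
bounds on high derivatives come from the same sign condition, by Taylor's
formula.

Two results are quoted without proof: the real bounds of~\cite{SV}, in the
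form also used in~\cite{KS}, and the contraction principle~\cite{MS}. Neither
says anything about higher derivatives.

Several of the ingredients are old. The coefficients of $G_h$ are those of
Grunsky~\cite{GR}. Their positivity for real functions was studied by
Loewner~\cite{LO}, FitzGerald~\cite{FG} and Horn~\cite{HO}, in connection with
univalent extensions, and the exponentiation in lemma~\ref{lpos} is standard in
that theory. For fractional powers this positivity is known; see
also~\cite{BK}. From~\cite{KS} we take the link between $S_k$ and Hankel
matrices, the idea that positivity gives a Koebe lemma of high order, and the
cutting of an orbit at the critical moments of a chain. Lemma~\ref{lcross} is a
cross-ratio estimate of the kind found in \cite[section~8]{KO} and~\cite{SV}.
What we need of all this is proved below.

\medskip\noindent
\emph{Organisation.}
Section~\ref{sform} defines the form $G_h$ and relates it to the Schwarzian
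derivatives. Section~\ref{scrit} estimates it for one iterate of $f$, and
section~\ref{sdiffeo} for a long diffeomorphic branch. In section~\ref{smain}
we add up these estimates and prove theorem~\ref{tmain}.

\section{The Grunsky form} \label{sform}

From now on $d$ is fixed and all maps are $C^{2d+1}$. By a \emph{vector at $x$}
we mean a functional of the form
$\eta(\varphi)=\sum_{k=1}^d a_k D^k\varphi(x)/k!$ with real $a_k$. Its norm at
scale $r>0$ is given by $\|\eta\|_r^2=\sum_k a_k^2r^{-2k}$, so that
\begin{equation} \label{escale}
\theta^{-1}\|\eta\|_r\le\|\eta\|_{\theta r}\le\theta^{-d}\|\eta\|_r,
\qquad 0<\theta\le1.
\end{equation}
A map $h$ sends $\eta$ to the vector $h_*\eta:\varphi\mapsto\eta(\varphi\circ h)$
at $h(x)$. The $k$th coordinate of $h_*\eta$ is $\eta((h-h(x))^k)$, which
involves only $a_k,\ldots,a_d$. Hence
\begin{equation} \label{epush}
\|h_*\eta\|_r\le C\|\eta\|_r,\qquad 0<r\le1,
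\end{equation}
where $C$ depends only on $d$ and on a bound for $Dh(x),\ldots,D^dh(x)$.

The divided difference
\[
h[u,v]=\frac{h(u)-h(v)}{u-v}=\int_0^1Dh(tu+(1-t)v)\,dt
\]
is a $C^{2d}$ function of $(u,v)$. Put $L_h(u,v)=\log|h[u,v]|$. If
$Dh(x)\ne0$, the \emph{Grunsky form} of $h$ at $x$ is
\[
G_h(\eta)=\eta_u\eta_v\,L_h(u,v),
\]
the vector $\eta$ being applied once in each variable. When $d=1$ this is
$a_1^2S_1(h)(x)/6$. Since $L_{g\circ h}(u,v)=L_g(h(u),h(v))+L_h(u,v)$, we have
the chain rule
\begin{equation} \label{echain}
G_{g\circ h}(\eta)=G_g(h_*\eta)+G_h(\eta).
\end{equation}
If $h$ is affine then $G_h=0$ and $\|h_*\eta\|_{|Dh|r}=\|\eta\|_r$. In
particular, (\ref{echain}) gives $G_{h^{-1}}(h_*\eta)=-G_h(\eta)$ for every
local diffeomorphism $h$.

\begin{lemma}[Positivity] \label{lpos}
If $G_h$ is positive definite at $x$ then $S_k(h)(x)>0$ for $k=1,\ldots,d$.
If in addition $Dh(x)>0$, and $c_n=D^nh(x)/n!$, then the matrices
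$H_k=(c_{i+j+1})_{0\le i,j\le k}$ are positive definite for $0\le k\le d$.
\end{lemma}
\begin{proof}
Replacing $h$ by $-h$ affects neither $G_h$ nor $S_k(h)$, so we may take
$Dh(x)>0$, and also $x=0$. We compute with Taylor polynomials modulo $u^{d+1}$
and $v^{d+1}$. The matrix of coefficients of $h[u,v]$ is then $H_d$. Writing
$G_h$ as a sum of squares gives
\[
L_h=a(u)+a(v)+\Gamma,\qquad \Gamma=\sum_{k=1}^dp_k(u)p_k(v),
\]
where $p_1,\ldots,p_d$ is a basis of the polynomials vanishing at $0$.
Therefore $h[u,v]=e^{a(u)}e^{a(v)}\sum_n\Gamma^n/n!$ is a finite sum of terms
$q(u)q(v)$, each with a positive semidefinite matrix of coefficients. The
polynomials $q$ include the basis $e^a,e^ap_1,\ldots,e^ap_d$. So $H_d$ is
positive definite, and with it each $H_k$.

Let $1\le k\le d$. Rescaling the last column of $H_k^{-1}$, we find
$w=(w_0,\ldots,w_k)^T$ with $w_k=1$ and $H_kw=(0,\ldots,0,\delta)^T$, where
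$\delta>0$. Put $q(z)=\sum_jw_jz^{k-j}$. For $0\le i\le k$, the coefficient of
$z^{k+1+i}$ in $qh$ is $(H_kw)_i$. Hence
$qh=p+\delta z^{2k+1}+o(z^{2k+1})$ with $\deg p\le k$. As $q(0)=1$, the Pad\'e
approximant exists and equals $p/q$, and $S_k(h)(0)=(2k+1)!\,\delta/c_1>0$.
\end{proof}

\section{Non flat critical points} \label{scrit}

In this section we estimate the Grunsky form of $f$, starting with the model
case.

\begin{lemma}[Power maps] \label{lpower}
Let $P(z)=z^\alpha$ on $(0,\infty)$, where $\alpha>1$. Then
$\partial_u\partial_vL_P\le0$, and there is $\kappa_\alpha>0$ such that
$G_P(\eta)\le-\kappa_\alpha\|\eta\|_z^2$ for all $z>0$ and all vectors $\eta$
at $z$.
\end{lemma}
\begin{proof}
Write $U=u^\beta$ and $V=v^\beta$. From
$\log U=\int_0^\infty(\frac1{1+t}-\frac1{U+t})\,dt$ we get
\[
\beta\frac{\partial}{\partial\beta}\log\frac{u^\beta-v^\beta}{u-v}
=\frac{U\log U-V\log V}{U-V}
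=\int_0^\infty\left(\frac1{1+t}-\frac{t}{(U+t)(V+t)}\right)dt.
\]
Divide by $\beta$ and integrate over $[1,\alpha]$ to obtain $L_P(u,v)$.
Differentiating under the integral sign shows that
$\partial_u\partial_vL_P\le0$ and that
\[
G_P(\eta)=-\int_1^\alpha\!\!\int_0^\infty
\left[\eta_u\Big(\frac1{u^\beta+t}\Big)\right]^2t\,dt\,\frac{d\beta}{\beta}.
\]
At $\beta=1$ the bracket is $\sum_k(-1)^ka_k(z+t)^{-k-1}$, which vanishes for
all $t$ only if $\eta=0$. So $G_P$ is negative definite. This gives the
inequality at $z=1$, and the homogeneity of $P$ gives it at every $z$.
\end{proof}

Let $f$ be as in theorem~\ref{tmain}. Its critical points are interior to $I$
and finite in number. We may assume that $f(\partial I)\subset\partial I$.
Otherwise, extend $f$ beyond each endpoint whose orbit leaves $\partial I$ to a
boundary preserving map of a larger interval, adding only quadratic critical
points. (If such an endpoint is periodic, its orbit contains an interior
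extremum of $f$. So no cycle in $I$ becomes an attractor that was not one
already.) Rescale so that $|I|=1$, and let $r(x)$ be the distance from $x$ to
the critical set. Constants may depend on $f$ and $d$.

\begin{lemma}[One iterate] \label{lone}
There are $\kappa,r_0,C_1>0$ such that, for every vector $\eta$ at a
non-critical point $x$,
\begin{enumerate}
\item[(a)] $G_f(\eta)\le-\kappa\|\eta\|_{r(x)}^2$ if $r(x)\le r_0$;
\item[(b)] $G_f(\eta)\le C_1\|f_*\eta\|_1^2$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(c)] $\partial_u\partial_vL_f(u,v)\le C_1$ if $[u,v]$ contains no
critical point.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u$ and $v$ near a critical point $c$, and on the same side of it,
\[
L_f(u,v)=L_P(\phi(u),\phi(v))+E(u,v),
\]
where $E(u,v)=L_\phi(u,v)+L_\psi(P\phi(u),P\phi(v))$. Since
$P\circ\phi=\psi^{-1}\circ f$ is $C^{2d+1}$, the function $E$ is $C^{2d}$ on a
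full neighbourhood of $(c,c)$. Up to reflections, $P$ is $z^\alpha$ on each
side of $0$. So lemma~\ref{lpower} gives (c) near $(c,c)$, and also
\[
G_f(\eta)\le-\kappa_\alpha\|\phi_*\eta\|_{|\phi(x)|}^2+O(\|\eta\|_1^2).
\]
Now $|\phi(x)|$ is comparable to $r(x)$. By (\ref{escale}), and (\ref{epush})
for $\phi^{-1}$, the norm $\|\phi_*\eta\|_{|\phi(x)|}$ is at least a positive
constant times $\|\eta\|_{r(x)}$. As $\|\eta\|_1\le r(x)\|\eta\|_{r(x)}$, this
proves (a), and hence (b) when $r(x)\le r_0$.

The rest follows by compactness. Indeed $f_*$ is invertible where
$r(x)\ge r_0$, and for $u,v$ in a closed interval of monotonicity $f[u,v]$
vanishes only at the points $(c,c)$.
\end{proof}

For an interval $J$, let $N_\tau(J)$ be the set of points at distance less than
$\tau|J|$ from $J$. Near a critical point $c$, the derivative $|Df(x)|$ is
comparable to $|x-c|^{\alpha-1}$, and $|f(J)|\ge\frac12\int_J|Df|$ because $f$
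has at most two monotone pieces there. So there is $C_2\ge1$ such that
\begin{equation} \label{edouble}
|J|\,\sup_{N_1(J)}|Df|\le C_2|f(J)|
\end{equation}
for every interval $J$ in a fixed small neighbourhood of the critical set.

\section{Diffeomorphic branches} \label{sdiffeo}

In this section we show that the Grunsky form of a branch is almost negative
when the intervals along its orbit have a small sum of squared lengths. All
intervals are open and bounded. For a vector $\zeta$ at $y\in T$ we abbreviate
$\|\zeta\|_{\dist(y,\partial T)}$ to $\|\zeta\|_{\partial T}$.

\begin{lemma}[Koebe] \label{lkoebe}
There are $\gamma,A>0$, depending only on $d$, with the following property.
Let $F:U\to T$ be a diffeomorphism of intervals such that
$G_F(\eta)\le\gamma\|F_*\eta\|_{\partial T}^2$ for all vectors $\eta$ at all
points of $U$. Then $\|\eta\|_{|U|}\le A\|F_*\eta\|_{\partial T}$ for all such
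vectors.
\end{lemma}
\begin{proof}
Fix $x\in U$. The statement is invariant under affine changes of coordinates in
$U$ and $T$. So we may assume that $F$ is increasing, $|U|=1$, $F(x)=2$ and
$\dist(2,\partial T)=2$. Let $Q(z)=z^2$ and
$\gamma=3^{-2d}\kappa_2/2$. If $\zeta$ is a vector at a point of $(1,3)$, then
lemma~\ref{lpower} and (\ref{escale}) give
\[
G_Q(\zeta)\le-2\gamma\|\zeta\|_1^2\le-2\gamma\|\zeta\|_{\partial T}^2.
\]
By the chain rule, $G_{Q\circ F}$ is negative definite on $F^{-1}((1,3))$.
Hence the inverse $h:(1,9)\to U$ of $Q\circ F$ has positive definite Grunsky
form everywhere.

By lemma~\ref{lpos}, the diagonal entry $D^{2d+1}h/(2d+1)!$ of $H_d$ is positive
throughout $(1,9)$. So Taylor's formula at $4$, with $c_n=D^nh(4)/n!$, yields
\[
1\ge h(5)-h(3)\ge2(c_1+c_3+\cdots+c_{2d-1}).
\]
The sum in brackets is the trace of the positive definite matrix $H_{d-1}$, so
it bounds all the entries of that matrix, among them $c_1,\ldots,c_d$. Thus the
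first $d$ derivatives of $F^{-1}=h\circ Q$ at $2$ are bounded in terms of $d$.
For $\eta$ at $x$, (\ref{epush}) and (\ref{escale}) now give
$\|\eta\|_1\le C\|F_*\eta\|_1\le2^dC\|F_*\eta\|_2$.
\end{proof}

\begin{proposition} \label{psum}
Put $B=C_1A^2$. Let $f^n$ be a diffeomorphism on $T_0$, let $T_j=f^j(T_0)$, and
suppose that $\Sigma=\sum_{j=1}^n|T_j|^2\le\gamma/B$. Then
\[
G_{f^n}(\eta)\le B\,\Sigma\,\|f^n_*\eta\|_{\partial T_n}^2
\]
for all vectors $\eta$ at all points of $T_0$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $1\le j\le n$ the
inductive hypothesis shows that lemma~\ref{lkoebe} applies to
$f^{n-j}:T_j\to T_n$. Therefore
\[
\|f^j_*\eta\|_1\le|T_j|\,\|f^j_*\eta\|_{|T_j|}
\le A|T_j|\,\|f^n_*\eta\|_{\partial T_n}.
\]
On the other hand $G_{f^n}(\eta)\le C_1\sum_{j=1}^n\|f^j_*\eta\|_1^2$, by the
chain rule and lemma~\ref{lone}(b).
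\end{proof}

To bound $\Sigma$ we will compare the $T_j$ with smaller intervals that are
disjoint.

\begin{lemma}[Cross-ratios] \label{lcross}
For each $\tau>0$ there are $\epsilon_0>0$ and $K\ge1$ with the following
property. Let $W\subset T\subset V$ be intervals and let $F=f^n$ be a
diffeomorphism on $V$, with $F(V)=N_\tau(F(W))$ and $F(T)=N_{\tau/2}(F(W))$.
If $\sum_{j<n}|f^j(W)|\,|f^j(V)|\le\epsilon_0$, then
\[
|T|\le K|W|\qquad\text{and}\qquad V\supset N_{1/K}(W).
\]
\end{lemma}
\begin{proof}
Write $W=(p,q)$, $T=(t_-,t_+)$ and $V=(v_-,v_+)$. For
$z\in\overline V\setminus\overline W$ put
\[
\ell(z)=\log\frac{z-p}{z-q},\qquad
\ell^*(z)=\log\frac{F(z)-F(p)}{F(z)-F(q)}.
\]
Then $\ell(z)-\ell^*(z)=L_F(q,z)-L_F(p,z)$. By lemma~\ref{lone}(c),
\[
\partial_u\partial_vL_F(u,v)\le C_1\sum_{j<n}|Df^j(u)|\,|Df^j(v)|
\]
on $V\times V$. Integrating over $W\times(z,z')$ gives
\begin{equation} \label{eell}
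\ell(z')-\ell(z)\le\ell^*(z')-\ell^*(z)+C_1\epsilon_0,\qquad z<z'.
\end{equation}
We have $\ell^*(v_\pm)=\pm\lambda$ and $\ell^*(t_\pm)=\pm\mu$, where
$\lambda=\log(1+1/\tau)$ and $\mu=\log(1+2/\tau)$. Also
$\ell(v_-)<0<\ell(v_+)$. Choose $\epsilon_0=(\mu-\lambda)/(2C_1)$. For the pair
$(v_-,v_+)$, inequality (\ref{eell}) shows that $|\ell(v_\pm)|\le2\mu$. For the
pairs $(v_-,t_-)$ and $(t_+,v_+)$ it shows that
$|\ell(t_\pm)|\ge(\mu-\lambda)/2$. Since
$|\ell(z)|=\log(1+|W|/\dist(z,W))$, these are the two assertions.
\end{proof}

\section{Proof of the main theorem} \label{smain}

By a \emph{chain} we mean a sequence of open intervals $V_0,\ldots,V_s$ in the
interior of $I$, each a component of the preimage of the next. Because
$f(\partial I)\subset\partial I$, the map $f:V_j\to V_{j+1}$ is a
diffeomorphism onto $V_{j+1}$ unless $V_j$ contains a critical point. We write
$x_j=f^j(x)$.

\begin{proposition} \label{pchain}
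For each integer $b\ge0$ and each $\tau\in(0,1]$ there is
$\epsilon=\epsilon(b,\tau)>0$ with the following property. Suppose that
$Df^{s+1}(x)\ne0$ and that $\{W_j\}_{j=0}^s$ and $\{V_j\}_{j=0}^s$ are chains,
with $x_j\in W_j\subset V_j$, such that
\begin{itemize}
\item the $W_j$ are pairwise disjoint, and $|V_j|\le\epsilon$ for all $j$;
\item $V_s\supset N_\tau(W_s)$ and $|W_s|\ge\tau\,r(x_s)$;
\item at most $b$ of $V_0,\ldots,V_{s-1}$ contain a critical point.
\end{itemize}
Then $G_{f^{s+1}}$ is negative definite at $x$.
\end{proposition}
\begin{proof}
We use induction on $b$. Each of the finitely many smallness conditions imposed
on $\epsilon$ will depend only on $b$ and $\tau$.

Shrinking the $V_j$, we may assume that $V_s=N_\tau(W_s)$. Let $\{T_j\}$ be the
chain with $T_s=N_{\tau/2}(W_s)$ and $x_j\in T_j$. Let $m<s$ be the last index
for which $V_m$ contains a critical point, with $m=-1$ if there is none. Since
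$\sum|W_j|\le1$, lemma~\ref{lcross} applies once $\epsilon\le\epsilon_0$, and
gives
\begin{equation} \label{ecompare}
|T_j|\le K|W_j|,\qquad V_j\supset N_{1/K}(W_j)\qquad(m<j\le s).
\end{equation}
Hence $\sum_{j>m}|T_j|^2\le K\epsilon$. Moreover
$r(x_s)\le\epsilon/\tau\le r_0$ and
$\dist(x_s,\partial T_s)\ge\tau^2r(x_s)/2$. Let $\eta$ be a vector at $x_{m+1}$
and $\zeta=f^{s-m-1}_*\eta$. Proposition~\ref{psum}, lemma~\ref{lone}(a) and
(\ref{escale}) give
\[
G_{f^{s-m}}(\eta)=G_{f^{s-m-1}}(\eta)+G_f(\zeta)
\le\left(BK\epsilon\,(2/\tau^2)^{2d}-\kappa\right)\|\zeta\|_{r(x_s)}^2.
\]
So for small $\epsilon$ the form $G_{f^{s-m}}$ is negative definite at
$x_{m+1}$. This finishes the proof if $m=-1$, and in particular if $b=0$.
Suppose now that $m\ge0$.

If $T_m$ contains no critical point, then the chains $\{W_j\}_{j=0}^s$ and
$\{T_j\}_{j=0}^s$ satisfy the hypotheses with $b-1$ and $\tau/2$, and we are
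done by induction.

If $T_m$ contains a critical point, we claim that $\{W_j\}_{j=0}^m$ and
$\{V_j\}_{j=0}^m$ satisfy the hypotheses with $b-1$ and $\tau'=1/(C_2K)$. Only
the second hypothesis needs checking. By (\ref{edouble}), $f$ maps
$N_{\tau'}(W_m)$ into $N_{1/K}(W_{m+1})$, which lies in $V_{m+1}$ by
(\ref{ecompare}). Thus $V_m\supset N_{\tau'}(W_m)$. Next, if $W_m$ contains a
critical point then $r(x_m)\le|W_m|$. If it does not then $f(W_m)=W_{m+1}$, so
(\ref{edouble}) and (\ref{ecompare}) give
\[
\frac{|W_{m+1}|}{|W_m|}\le\sup_{T_m}|Df|\le C_2\frac{|T_{m+1}|}{|T_m|}
\le C_2K\frac{|W_{m+1}|}{|T_m|},
\]
and $r(x_m)\le|T_m|\le|W_m|/\tau'$. This proves the claim. By induction
$G_{f^{m+1}}$ is negative definite at $x$, and the chain rule for
$f^{s+1}=f^{s-m}\circ f^{m+1}$ completes the proof.
\end{proof}

It remains to supply the chains. Let $b$ be the number of critical points of
$f$, and let $\Cr$ be the set of those which lie in no basin of a periodic
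attractor. An open interval is \emph{nice} if the forward orbits of its
endpoints avoid it. Our first input is the real bounds of van Strien and Vargas
\cite[section~8, theorem~D$'$ and its proof]{SV}, in the formulation recorded
in \cite[fact~1]{KS}. They hold for $C^3$ maps with non flat critical points.

\begin{fact} \label{fbounds}
There is $\tau\in(0,1]$ for which one can find arbitrarily small nice intervals
$W^c\subset V^c$ around the points $c\in\Cr$ such that:
\begin{itemize}
\item $V^c\supset N_\tau(W^c)$ for each $c\in\Cr$;
\item if $s\ge0$ is the first time that $x_s$ lies in $\W=\bigcup_cW^c$, and
$x_s\in W^c$, then at most $b$ intervals of the chain with $V_s=V^c$ and
$x_j\in V_j$ contain a critical point.
\end{itemize}
\end{fact}

The second is the contraction principle, which follows from the absence of
wandering intervals for $C^2$ maps with non flat critical points
\cite[chapter~IV, theorem~A and section~5]{MS}.\footnote{In~\cite{MS}, non flat
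means that $|f-f(c)|=|\tilde\phi|^\alpha$ for a $C^2$ diffeomorphism
$\tilde\phi$ and some $\alpha\ge2$. This holds here: $\alpha\ge2$ because $P$ is
$C^2$, and one can take $\tilde\phi=\phi\,|\psi[P\circ\phi,0]|^{1/\alpha}$.}

\begin{fact} \label{fcontr}
If $J$ is a non-trivial interval with $\inf_n|f^n(J)|=0$, then the iterates of
$J$ converge to a periodic orbit.
\end{fact}

\begin{proof}[Proof of theorem~\ref{tmain}]
Take $\tau$ from fact~\ref{fbounds} and $\epsilon=\epsilon(b,\tau)$ from
proposition~\ref{pchain}. If the $V^c$ are small enough, then every component
of every $f^{-n}(V^c)$ has length at most $\epsilon$. Otherwise a compactness
argument gives a non-trivial interval $J$ and times $n_i$ such that
$f^{n_i}(J)$ shrinks to some $c\in\Cr$. No iterate of $f$ is constant on $J$,
so $n_i\to\infty$, and by fact~\ref{fcontr} the point $c$ is periodic. But a
periodic critical point is an attractor, contrary to $c\in\Cr$.

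Fix such small intervals. We show that $G_{f^{s+1}}$ is negative definite at
$x$ whenever $x_s\in\W$ and $Df^{s+1}(x)\ne0$. Cutting the orbit after each
visit to $\W$ and using the chain rule, we may suppose that $s$ is the first
time that $x_s\in\W$, say $x_s\in W^c$. Let $\{W_j\}$ and $\{V_j\}$ be the
chains along the orbit of $x$ which end at $W^c$ and $V^c$.

The $W_j$ are disjoint. Indeed, if $W_i$ met $W_j$ with $i<j$, then $W_k$ would
meet $W^c$ for $k=s-j+i<s$. As $x_k\notin W^c$, the interval $W_k$ would
contain an endpoint of $W^c$. This endpoint would be mapped into $W^c$ by
$f^{s-k}$, which is impossible since $W^c$ is nice. We also have
$r(x_s)\le|W^c|$, and the remaining hypotheses of proposition~\ref{pchain} hold
by fact~\ref{fbounds} and the choice of the $V^c$.

So $G_{f^{s+1}}$ is negative definite at $x$, and the Grunsky form of the local
inverse of $f^{s+1}$ is positive definite at $f^{s+1}(x)$. By
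lemma~\ref{lpos}, the theorem holds with $X=W^c$.
\end{proof}

\end{document}
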